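# Length functions on geodesic currents: the exact range of Dreyer's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreyer proved that the logarithms of the eigenvalue moduli of a Hitchin representation extend to continuous linear functions on Hölder geodesic currents. We determine exactly when such an extension exists, for every linear representation of every non-elementary hyperbolic group and for each eigenvalue separately. For a Zariski dense representation, a length function extends if and only if the representation is Anosov for the simple roots that this function involves. The extension is always unique. On measure currents, we show that lengths extend continuously for all transverse representations, and that, for a Zariski dense representation, continuity of a length that is not antisymmetric forces discreteness.

## 1. Introduction

Let $\Gamma$ be a non-elementary word hyperbolic group, and let $\partial^2\Gamma$ be the space of ordered pairs of distinct points of $\partial\Gamma$. Let $\mathcal H$ be the space of compactly supported Hölder functions on $\partial^2\Gamma$.

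A *Hölder geodesic current* is a $\Gamma$-invariant continuous linear functional on $\mathcal H$. These currents form a vector space $\mathcal C^{\rm H\ddot ol}(\Gamma)$ with the weak-* topology. It contains the cone $\mathcal C(\Gamma)$ of *measure currents*, the invariant positive Radon measures. An element $\gamma$ of infinite order defines the current
$$\eta_\gamma=\sum_{g\in\Gamma/\langle\gamma\rangle}\delta_{(g\gamma^-,\,g\gamma^+)}.$$
For a closed surface group, these are the spaces of [Bo3, D1].

Let $\ell$ be a function on the elements of infinite order. We say that $\ell$ *extends to Hölder currents* if $\ell(\gamma)=L(\eta_\gamma)$ for a continuous linear function $L$ on $\mathcal C^{\rm H\ddot ol}(\Gamma)$. We say that it *extends to measure currents* if this holds for a continuous, positively homogeneous function $L$ on $\mathcal C(\Gamma)$.

Let $G$ be the group of real points of a connected semisimple real algebraic group. Write $\mathfrak a$ for a Cartan subspace, $\Delta$ for the simple restricted roots, $\iota$ for the opposition involution, and $\kappa,\lambda\colon G\to\mathfrak a^+$ for the Cartan and Jordan projections. For $\rho\colon\Gamma\to G$ and $\varphi\in\mathfrak a^*$, put
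$$\ell^\varphi(\gamma)=\varphi(\lambda(\rho(\gamma))),\qquad \Theta(\varphi)=\{\alpha\in\Delta:\langle\varphi,\alpha\rangle\neq0\}.$$
The representation is *$\Theta$-Anosov* if there is $C>0$ with $\alpha(\kappa(\rho(g)))\ge C^{-1}|g|-C$ for all $\alpha\in\Theta$ and $g\in\Gamma$. By [KLP, BPS], this agrees with the definition of Labourie and Guichard–Wienhard [GW].

### Previously known results

Dreyer [D1] proved that, for a Hitchin representation into $\mathrm{PSL}_n(\mathbb R)$, each function $\ell_i=\log|\lambda_i|$ extends to Hölder currents. He proved uniqueness on the cone $\mathcal C(\Gamma)$. His construction also applies to Borel Anosov representations of surface groups [D2].

Sambarino [Sa] and Bridgeman–Canary–Labourie–Sambarino [BCLS] showed that lengths of Anosov representations are periods of Hölder cocycles. This gives the most general existence result I know: $\ell^\varphi$ extends to Hölder currents if $\rho$ is $\Theta(\varphi)$-Anosov.

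I know of no converse. The closest result is due to Bárány–Käenmäki–Morris [BKM, Theorem 2.9]. It treats the norm potential of an irreducible tuple of $2\times2$ matrices over a full shift. The eigenvalue characterization of Anosov representations by Kassel–Potrie [KP] assumes a linear lower bound on eigenvalue gaps.

On measure currents, stable lengths extend for geometric actions [Bo2, EPS] and for certain limits of them [CR]. See also [MT, CMR]. In [EPS, CR], displacement is additive along word geodesics up to a bounded error, a property that fails in the presence of a cusp. For Kleinian surface groups, continuity results beyond the quasi-Fuchsian case go back to Thurston, Bonahon [Bo1] and Brock [Br]. Minsky–Wang [MW] study currents associated with general proper actions on hyperbolic spaces, in part assuming a Cannon–Thurston map.

### New results

**Theorem A.** *Let $\rho\colon\Gamma\to G$ have Zariski dense image, and let $\varphi\in\mathfrak a^*$. Then $\ell^\varphi$ extends to Hölder currents if and only if $\rho$ is $\Theta(\varphi)$-Anosov. The extension is unique on all of $\mathcal C^{\rm H\ddot ol}(\Gamma)$.*

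The main new assertion is "only if". It assumes no discreteness, no boundary map and no positivity of $\ell^\varphi$. The coefficients of $\varphi$ in the fundamental weights may have mixed signs.

Zariski density can be removed. Let $\rho$ be any representation into $\mathrm{GL}_n(\mathbb C)$ or $\mathrm{PGL}_n(\mathbb C)$. In the second case, use lifts with $|\det|=1$. Let $\ell_1(\gamma)\ge\dots\ge\ell_n(\gamma)$ be the logarithms of the eigenvalue moduli of $\rho(\gamma)$.

Let $H$ be the algebraic identity component of the real Zariski closure of $\rho(\Gamma)$, and put $\Gamma_0=\rho^{-1}(H)$. Then $\rho$ induces a Zariski dense representation $\bar\rho$ of $\Gamma_0$ into the semisimple group $G=H/\operatorname{Rad}H$.

The radical acts by scalars on each Jordan–Hölder factor $V$ of $\mathbb C^n$ under $H$. Hence, for $\gamma\in\Gamma_0$, the numbers $\ell_i(\gamma)$ are a rearrangement of the $n$ numbers
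$$L_j(\gamma)=h_j(\gamma)+\varphi_j(\lambda(\bar\rho(\gamma))).$$
Here $\varphi_j$ runs over the restricted weights of the factors $V$, with multiplicity. The corresponding function $h_j(\gamma)=\frac1{\dim V}\log|\det_V\rho(\gamma)|$ is a homomorphism $\Gamma_0\to\mathbb R$.

**Theorem B.** *For any such $\rho$ and any $i$, the function $\ell_i$ extends to Hölder currents if and only if there is an index $j$ such that $\ell_i=L_j$ on $\Gamma_0$ and $\bar\rho$ is $\Theta(\varphi_j)$-Anosov. The extension is unique.*

For measure currents the class of representations is larger. Let $\Theta\subset\Delta$ be nonempty and $\iota$-invariant. Choose Cartan decompositions $\rho(g)=k_g\exp(\kappa(\rho(g)))k_g'$, and put $U(g)=k_gP_\Theta\in G/P_\Theta$. Following [CZZ2], call $\rho$ *$\Theta$-transverse* if the following two conditions hold:

- For each $\alpha\in\Theta$, we have $\alpha(\kappa(\rho(g)))\to\infty$ as $g\to\infty$ in $\Gamma$.
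- Any two distinct limit points of $U(g)$, as $g\to\infty$, are transverse flags.

This class contains the relatively Anosov representations. In real rank one it consists of all discrete representations with finite kernel.

**Theorem C.**

1. *If $\rho$ is $\Theta$-transverse and $\Theta(\varphi)\subset\Theta$, then $\ell^\varphi$ extends to measure currents, and the extension is additive.*
2. *If $\rho$ is Zariski dense, $\varphi+\varphi\circ\iota\neq0$, and $\ell^\varphi$ extends to measure currents, then $\rho$ has finite kernel and discrete image.*

Part 1 does not assume any boundary map defined on $\partial\Gamma$.

**Corollary.** *Let $\rho\colon\Gamma\to G$ be Zariski dense.*

1. *If $G=\mathrm{PGL}_n(\mathbb R)$, then $\ell_i$ extends to Hölder currents exactly when $\rho$ is $P_k$-Anosov for all $k\in\{i-1,i\}\cap[1,n-1]$. In particular, the conclusion of Dreyer's theorem holds exactly for the Borel Anosov representations.*
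2. *If $G$ has real rank one, translation length extends to measure currents exactly when $\rho$ is discrete with finite kernel. It extends to Hölder currents exactly when $\rho$ is, in addition, convex cocompact.*

For example, a cusped Hitchin representation of a free group is $\Delta$-transverse, and its image contains nontrivial unipotents [CZZ1]. So all its lengths extend to measure currents. If it is Zariski dense, no $\ell^\varphi$ with $\varphi\ne0$ extends to Hölder currents.

The classification for Hölder currents is complete. For measure currents in higher rank, I do not close the gap between the two parts of Theorem C.

## 2. Standard facts

### Hyperbolic groups

Gromov products are based at $1$, and $d(x,y)\asymp e^{-\epsilon(x|y)}$ is a visual metric. See [GH] for background on (H1) and (H2).

**(H1)** We have $d(gx,gy)\asymp e^{\epsilon((g^{-1}|x)+(g^{-1}|y)-|g|)}d(x,y)$. In particular, $g$ is bi-Lipschitz with constant $O(e^{\epsilon|g|})$.

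**(H2)** The boundary is perfect, all orbits in it are dense, and point stabilizers are virtually cyclic. If $g_n^{\pm1}\to z^\pm\in\partial\Gamma$, then the maps $g_n$ converge to $z^+$ locally uniformly on $(\Gamma\cup\partial\Gamma)\setminus\{z^-\}$. If also $z^+\ne z^-$, then $g_n$ eventually has infinite order and $g_n^+\to z^+$.

A *Hölder cocycle* is a map $c\colon\Gamma\times\partial\Gamma\to\mathbb R$, Hölder in the second variable, such that $c(gh,y)=c(g,hy)+c(h,y)$. Its *periods* are $P_c(\gamma)=c(\gamma,\gamma^+)$.

**(H3)** (The flow space [Mi, NS, Ta].) Let $c_0$ be the Busemann cocycle of a left-invariant strongly hyperbolic metric quasi-isometric to a word metric. It is a Hölder cocycle with positive periods $T_\gamma$. The action
$$g(x,y,t)=(gx,gy,t+c_0(g,y))$$
on $W=\partial^2\Gamma\times\mathbb R$ is properly discontinuous and cocompact. For $w=(x,y,t)$, write $w_s=(x,y,t+s)$. Flow lines run from $x$ to $y$ in the following sense. If $Z\subset W$ is compact, $w\in Z$ and $w_s\in gZ$, then $(g|y)\to\infty$ as $s\to+\infty$ and $(g|x)\to\infty$ as $s\to-\infty$, uniformly.

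For a function $j$ on $W$ or $\partial^2\Gamma$, write $j_g=j\circ g^{-1}$. Call a function on $W$ *regular* if it is smooth in $t$, and it and all its $t$-derivatives are locally Hölder. Fix a regular compactly supported $\psi\ge0$ with $\sum_g\psi_g=1$. For a continuous $\Gamma$-invariant function $F$ on $W$, put $F^\flat(x,y)=\int\psi F\,dt$. Unfolding the sum that defines $\eta_\gamma$ gives
$$\eta_\gamma(F^\flat)=\int_0^{T_\gamma}F(\gamma^-,\gamma^+,t)\,dt.\tag{1}$$

### Semisimple groups

**(L1)** (Tits; see [BQ, Chapters 6 and 8].) For each $\alpha\in\Delta$ there is an absolutely irreducible algebraic representation $\tau_\alpha\colon G\to\mathrm{GL}(V_\alpha)$ with the following properties. Its highest restricted weight $\omega_\alpha$ is a positive multiple of the fundamental weight and has multiplicity one. Every other weight has the form $\omega_\alpha-\alpha-\sum_{\beta\in\Delta} n_\beta\beta$ with $n_\beta\ge0$. For a suitable Euclidean norm,
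$$\log\|\tau_\alpha g\|=\omega_\alpha(\kappa(g)),\qquad \log r(\tau_\alpha g)=\omega_\alpha(\lambda(g)),\qquad \log\frac{\sigma_1}{\sigma_2}(\tau_\alpha g)=\alpha(\kappa(g)).$$
Here $r$ is the spectral radius and the $\sigma_i$ are the singular values.

Let $v_\alpha$ be a unit highest weight vector. Let $v_\alpha^*$ be the functional with $v_\alpha^*(v_\alpha)=1$ that kills the other weight spaces. We often omit $\tau_\alpha$ and $\rho$ from the notation. Note that
$$\varphi=\sum_{\alpha\in\Theta(\varphi)}b_\alpha\omega_\alpha\qquad\text{with all }b_\alpha\ne0.$$

**(L2)** ([Be, BQ].) The Jordan projections of a Zariski dense subgroup span $\mathfrak a$. Such a subgroup contains a loxodromic element, that is, a conjugate of an element of $M\exp(\operatorname{int}\mathfrak a^+)$. Here $M$ is the centralizer of $\mathfrak a$ in the maximal compact subgroup.

**(L3)** ([GW, BCLS].) If $\rho$ is $\{\alpha\}$-Anosov, there is an equivariant Hölder map $\xi_\alpha\colon\partial\Gamma\to\mathbb P(V_\alpha)$ that sends each $\gamma^+$ to the attracting eigenline of $\tau_\alpha\rho(\gamma)$.

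We also use the following observation.

**(Z)** If $\rho$ is Zariski dense, then the set of $g\in\Gamma$ satisfying finitely many conditions $gy_k\ne z_k$, with $y_k,z_k\in\partial\Gamma$, has Zariski dense image.

Indeed, its complement is a finite union of cosets of virtually cyclic subgroups. These cosets do not cover $\Gamma$, which settles the case of trivial $G$. If $G$ is nontrivial, the image of each coset lies in a proper subvariety of the irreducible variety $G$.

## 3. Hölder currents and cocycles

A weak-* continuous linear function on $\mathcal C^{\rm H\ddot ol}(\Gamma)$ is evaluation at some $f\in\mathcal H$. So the following version of Ledrappier's correspondence [Le] identifies the functions that extend to Hölder currents.

**Lemma 1.** *The functions $\gamma\mapsto\eta_\gamma(f)$, with $f\in\mathcal H$, are exactly the period functions of Hölder cocycles.*

*Proof.* Given $c$, put $B(w)=\sum_g\psi_g(w)\,c(g,g^{-1}y)$ for $w=(x,y,t)$. Then $B(hw)=B(w)+c(h,y)$. So $F=\partial_tB$ is invariant and regular, and (1) gives $\eta_\gamma(F^\flat)=P_c(\gamma)$.

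For the converse we use a summation principle. Suppose functions $k_g$, $g\in\Gamma$, on a compact metric space satisfy the following, for positive constants $a,b,\theta,C$:

- At each point, at most $C$ elements $g$ of any given length have $k_g\neq0$.
- We have $|k_g|\le Ce^{-a|g|}$.
- The $\theta$-Hölder constant of $k_g$ is at most $Ce^{b|g|}$.

Then $\sum_g k_g$ converges absolutely and is Hölder. Indeed, a weighted geometric mean of the last two bounds gives $|k_g(p)-k_g(p')|\le C'e^{-a|g|/2}d(p,p')^{\theta'}$ for some $\theta'>0$, and the first condition lets us sum.

Let $f\in\mathcal H$, extended by zero to the diagonal. If $f_g(x,y)\ne0$, then $g$ is at bounded distance from a geodesic joining $x$ to $y$. Choose distinct $p_1,p_2\in\partial\Gamma$ and a Lipschitz partition of unity $u_1+u_2=1$ with $u_i=0$ near $p_i$. Choose $D$ much larger than the hyperbolicity constant and than all $(y|p_i)$ with $u_i(y)\ne0$. Put
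$$m^g(y)=\sum_{i=1}^2u_i(y)\,\mathbf 1[(g|p_i)\le D]\,f_g(p_i,y).$$
We claim that, for some $a>0$ and uniformly for $(x,y)$ in a compact subset of $\partial^2\Gamma$,
$$m^g(y)=\mathbf 1[(g|y)>(g|x)]\,f_g(x,y)+O(e^{-a|g|}).\tag{2}$$

A geodesic whose endpoints have bounded Gromov product stays near the two rays from $1$ to those endpoints. Let $|g|$ be large. Suppose first that $g$ is at bounded distance from $[1,y)$. Then $(g|x)$ is bounded, and $(g|p_i)\le D$ whenever $u_i(y)\ne0$. All the relevant indicators equal $1$, and (2) follows from (H1) applied to $g^{-1}$. Otherwise, a nonzero term $f_g(x,y)$ or $u_i(y)f_g(p_i,y)$ forces $g$ to lie near $[1,x)$ or $[1,p_i)$ respectively. Its indicator then vanishes. This proves (2).

Now define
$$c(h,y)=\sum_g\big(m^{hg}(hy)-m^g(y)\big).\tag{3}$$
Fix $h$. Apply (2) to $(x,y)$ and $(hx,hy)$, where $x$ is whichever $p_i$ is farther from $y$. We have $f_{hg}(hx,hy)=f_g(x,y)$, and the two indicators agree when this number is nonzero and $|g|$ is large. So the terms of (3) decay exponentially. Their Hölder constants grow at most exponentially by (H1). At each $y$, they vanish unless $g$ is near one of four geodesics passing near $1$. By the summation principle, $c(h,\cdot)$ is Hölder.

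The cocycle identity follows by reindexing the sum. Finally, take $h=\gamma$ and $y=\gamma^+$. The sum (3) telescopes on each coset $\langle\gamma\rangle g$. By (2), this coset contributes
$$\lim_{n\to\infty}\big(m^{\gamma^ng}(\gamma^+)-m^{\gamma^{-n}g}(\gamma^+)\big)=f_g(\gamma^-,\gamma^+).$$
Summing over the cosets gives $P_c(\gamma)=\eta_\gamma(f)$. ∎

Part (b) of the next lemma is a cocycle form of Dreyer's asymptotic eigenvalue estimate [D1, Theorem 5].

**Lemma 2.** *Let $c$ be a Hölder cocycle.*

*(a) There is $\theta>0$ such that $|c(g,y)-c(g,y')|\le C_R\,d(y,y')^\theta$ whenever $(g^{-1}|y)\le R$ and $(g^{-1}|y')\le R$.*

*(b) Let $a\in\Gamma$ have infinite order. There is a locally Hölder function $\Psi$ on $\partial\Gamma\setminus\{a^-\}$ such that, whenever $ga^+\ne a^-$,*
$$\lim_{n\to\infty}\big(P_c(a^ng)-nP_c(a)\big)=c(g,a^+)+\Psi(ga^+).$$

*Proof.* (a) Write $g=s_n\cdots s_1$ as a geodesic word, and put $g_k=s_k\cdots s_1$. Then $c(g,y)=\sum_{k<n}c(s_{k+1},g_ky)$. The points $g_k^{-1}$ lie on a geodesic from $1$ to $g^{-1}$, so (H1) gives $d(g_ky,g_ky')\le C_Re^{-\epsilon k}d(y,y')$. Now sum a geometric series.

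(b) Put
$$\Psi(y)=\lim_{n\to\infty}\big(c(a^n,y)-nP_c(a)\big)=\sum_{k\ge0}\big(c(a,a^ky)-c(a,a^+)\big).$$
The series converges by (H1), and $\Psi$ is locally Hölder by (a). By (H2), the point $y_n=(a^ng)^+$ is defined for large $n$ and tends to $a^+$. We have $P_c(a^ng)=c(a^n,gy_n)+c(g,y_n)$. By (a), $c(a^n,gy_n)-c(a^n,ga^+)\to0$, which gives the formula. ∎

Uniqueness in Theorems A and B follows from the next statement, whose proof is a Livšic argument.

**Proposition 3.** *If $f\in\mathcal H$ and $\eta_\gamma(f)=0$ for all $\gamma$, then $\nu(f)=0$ for every Hölder current $\nu$. Equivalently, the $\eta_\gamma$ span a dense subspace of $\mathcal C^{\rm H\ddot ol}(\Gamma)$.*

*Proof.* The cocycle (3) has zero periods. Lemma 2(b) gives $c(g,a^+)=-\Psi(ga^+)$ when $ga^+\ne a^-$. Hence
$$c(h,y)=\Psi(y)-\Psi(hy)\qquad(y\ne a^-,\ hy\ne a^-),$$
first for $y\in\Gamma a^+$ and then in general by continuity. Choosing $h$ with $ha^-\neq a^-$ shows that $\Psi$ extends to a Hölder function on $\partial\Gamma$. The identity then holds everywhere.

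Let $\chi\colon\mathbb R\to[0,1]$ be smooth, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$. Put $k(x,y,t)=f(x,y)\chi(t)$ and
$$B(w)=\Psi(y)+\sum_g\big(m^g(y)-k_g(w)\big).$$
Consider a small compact neighbourhood of a point of $W$. By (H3), for all but finitely many $g$, the function $k_g$ is identically $f_g$ or identically $0$ there, in agreement with the indicator in (2). So the summation principle applies, and $B$ is regular.

By (3), $B(hw)-B(w)=\Psi(hy)-\Psi(y)+c(h,y)=0$. Moreover, $\partial_tB=\sum_gj_g$, where $j=-f\chi'$ has compact support.

For a regular compactly supported function $u$, put $I(u)=\nu(\int u\,dt)$. The functional $I$ is $\Gamma$-invariant and kills $t$-derivatives of such functions. Invariance gives
$$I(u)=\sum_gI(\psi_gu)=I\Big(\psi\sum_gu_g\Big),$$
where only finitely many terms contribute. Apply this first to $u=j$ and then to $u=B\,\partial_t\psi$:
$$\nu(f)=I(j)=I(\psi\,\partial_tB)=-I(B\,\partial_t\psi)=-I\Big(\psi B\sum_g\partial_t\psi_g\Big)=0.$$
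The equivalence with density is the Hahn–Banach theorem. ∎

## 4. Proof of Theorem A

Write $\Theta=\Theta(\varphi)$. We may assume that $\Theta$ is nonempty.

If $\rho$ is $\Theta$-Anosov, then by (L3) the formula
$$c(g,y)=\sum_{\alpha\in\Theta}b_\alpha\log\frac{\|gu_\alpha\|}{\|u_\alpha\|},\qquad 0\neq u_\alpha\in\xi_\alpha(y),$$
defines a Hölder cocycle with periods $\ell^\varphi$. Lemma 1 gives the extension. This is the known direction, and it does not use Zariski density.

Conversely, suppose that $\ell^\varphi$ extends. By Lemma 1, $\ell^\varphi=P_c$ for a Hölder cocycle $c$. We reconstruct the boundary maps from $c$.

By (L2), after conjugating $\rho$, there is $a\in\Gamma$ with $\rho(a)\in M\exp(\operatorname{int}\mathfrak a^+)$. Up to signs, the operators $e^{-n\omega_\alpha(\lambda(\rho(a)))}\tau_\alpha\rho(a^n)$ converge to the projection $v_\alpha^*(\cdot)v_\alpha$. Put
$$X=\prod_{\alpha\in\Theta}\mathbb P(V_\alpha),\qquad \xi^0=([v_\alpha])_{\alpha\in\Theta},\qquad \mathcal R=\overline{\Gamma\cdot(a^+,\xi^0)}\subset\partial\Gamma\times X.$$
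We will show that $\mathcal R$ is the graph of a Hölder map.

**Step 1: equations satisfied by $\mathcal R$.** Let $\Omega$ be the set of $g\in\Gamma$ such that $ga^+\ne a^-$ and $v_\alpha^*(gv_\alpha)\neq0$ for all $\alpha\in\Theta$. By (Z), $\rho(\Omega)$ is Zariski dense.

By continuity of the spectral radius,
$$\frac{r(\tau_\alpha\rho(a^ng))}{r(\tau_\alpha\rho(a))^n}\longrightarrow|v_\alpha^*(gv_\alpha)|.$$
Comparing with Lemma 2(b), we obtain
$$\sum_{\alpha\in\Theta}b_\alpha\log|v_\alpha^*(gv_\alpha)|=c(g,a^+)+\Psi(ga^+)\qquad(g\in\Omega).\tag{4}$$

For $h\in\Omega$, define
$$\Phi_h\big(([u_\alpha])_\alpha\big)=\sum_{\alpha\in\Theta} b_\alpha\log\left|\frac{v_\alpha^*(hu_\alpha)}{v_\alpha^*(u_\alpha)}\right|,\qquad \Psi_h(y)=c(h,y)+\Psi(hy)-\Psi(y).$$
The function $\Phi_h$ is smooth near $\xi^0$, and $\Psi_h$ is Hölder near $a^+$. If $(y,\xi)=g(a^+,\xi^0)$ is close enough to $(a^+,\xi^0)$, then both $g$ and $hg$ lie in $\Omega$. Subtracting the two instances of (4) gives
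$$\Phi_h(\xi)=\Psi_h(y).\tag{5}$$
By continuity, (5) holds on a neighbourhood of $(a^+,\xi^0)$ in $\mathcal R$.

**Step 2: the differentials $d\Phi_h$, $h\in\Omega$, span $T^*_{\xi^0}X$.** Identify $T_{\xi^0}X$ with $\bigoplus_\alpha\ker v_\alpha^*$. Suppose that all these differentials kill the vector $(u_\alpha)$. Consider the rational functions
$$Q_\alpha(h)=\frac{v_\alpha^*(hu_\alpha)}{v_\alpha^*(hv_\alpha)}$$
on $G$, which are defined near the identity. The sum $\sum_\alpha b_\alpha Q_\alpha$ vanishes on $\rho(\Omega)$, and hence identically.

For $Y\in\mathfrak g$, put $D_YQ(h)=\frac d{dt}\big|_{t=0}Q(e^{tY}h)$. If $Y$ preserves the hyperplane $\ker v_\alpha^*$, then $D_YQ_\alpha=0$. By the description of the weights in (L1), this applies to two kinds of elements:

- those of the minimal parabolic subalgebra $\mathfrak p^-$, the sum of the zero and negative root spaces;
- those of the root spaces $\mathfrak g_\beta$ with $\beta\in\Delta\setminus\{\alpha\}$.

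Fix $\alpha\in\Theta$. For $Y\in\mathfrak g_\alpha$, we therefore have $D_YQ_\beta=0$ for every $\beta\in\Theta\setminus\{\alpha\}$. Since $\sum_\beta b_\beta Q_\beta=0$ and $b_\alpha\ne0$, we also have $D_YQ_\alpha=0$.

So the Lie subalgebra $\{Y:D_YQ_\alpha=0\}$ contains $\mathfrak p^-$ and every simple root space. It is therefore all of $\mathfrak g$. Near the identity, $Q_\alpha$ is then constant and equal to $Q_\alpha(1)=0$. Thus $v_\alpha^*(hu_\alpha)=0$ for $h$ near $1$, and so for all $h\in G$. Irreducibility gives $u_\alpha=0$, as required.

**Step 3: $\mathcal R$ is a Hölder graph.** By Step 2, finitely many of the $\Phi_h$ form smooth local coordinates at $\xi^0$. By (5), there are a neighbourhood $O$ of $(a^+,\xi^0)$ and constants $C,\theta>0$ such that
$$d(\xi,\xi')\le C\,d(y,y')^\theta\tag{6}$$
for all $(y,\xi),(y',\xi')\in\mathcal R\cap O$.

Take any two points of $\mathcal R$. By (Z) and irreducibility, some $g\in\Gamma$ moves both into the set
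$$\{(y,\xi):y\ne a^-\text{ and }\xi_\alpha\not\subset\ker v_\alpha^*\text{ for all }\alpha\in\Theta\}.$$
For large $n$, the element $a^ng$ then moves both into $O$. Since $\mathcal R\times\mathcal R$ is compact, finitely many elements of $\Gamma$ suffice for all pairs. Each of them is bi-Lipschitz on $\partial\Gamma$ and on $X$. So (6) holds on all of $\mathcal R$, with a larger constant.

The projection of $\mathcal R$ to $\partial\Gamma$ is closed and invariant, so it is all of $\partial\Gamma$. Hence $\mathcal R$ is the graph of an equivariant Hölder map $(\xi_\alpha)_{\alpha\in\Theta}\colon\partial\Gamma\to X$.

**Step 4: exponential gaps.** This step adapts the known comparison between Hölder exponents of limit maps and spectral gaps; see [Ts].

Fix $\alpha\in\Theta$. By irreducibility, there is a finite set $E\subset\partial\Gamma$ such that unit vectors $e_y\in\xi_\alpha(y)$, $y\in E$, form a basis of $V_\alpha$. By (Z), some translate $E'$ of $E$ is disjoint from $E$, and it has the same property.

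By hyperbolicity, there is $R$ such that each $g\in\Gamma$ satisfies $(g^{-1}|y)\le R$ either for all $y\in E$ or for all $y\in E'$. Suppose this holds for $E$; the other case is identical. Put $A=\tau_\alpha\rho(g)$. The vectors $e_y\wedge e_{y'}$ span $\Lambda^2V_\alpha$, so
$$\sigma_1(A)\sigma_2(A)\le C\max_{y,y'\in E}\|Ae_y\wedge Ae_{y'}\|\le C\sigma_1(A)^2\max_{y,y'\in E}\sin\angle\big(\xi_\alpha(gy),\xi_\alpha(gy')\big).$$
By (6) and (H1), the last maximum is $O(e^{-\theta\epsilon|g|})$. Therefore $\alpha(\kappa(\rho(g)))\ge\theta\epsilon|g|-C'$, and $\rho$ is $\Theta$-Anosov. ∎

## 5. Proof of Theorem B

We use the device of inserting generic elements into long products, which is familiar from the work of Abels–Margulis–Soifer and Benoist [Be, BQ].

**Lemma 4.** *Let $(u_{k,N})_N$, for $1\le k\le p$, be sequences in $\Gamma$ with $u_{k,N}^{\pm1}\to z_k^\pm\in\partial\Gamma$. Call $(w_1,\dots,w_p)\in\Gamma^p$ admissible if $w_kz_{k+1}^+\ne z_k^-$ for all $k$ modulo $p$. Put*
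$$\gamma_N=u_{1,N}w_1\cdots u_{p,N}w_p.$$

*(a) For an admissible tuple, $\gamma_N$ eventually has infinite order. For every Hölder cocycle $c$ and all fixed points $y_k\ne z_k^-$ of $\partial\Gamma$,*
$$P_c(\gamma_N)=\sum_kc(u_{k,N},y_k)+O(1).$$

*(b) If $\rho\colon\Gamma\to G$ is Zariski dense, then some admissible tuple satisfies, along a subsequence,*
$$\lambda(\rho(\gamma_N))=\sum_k\kappa(\rho(u_{k,N}))+O(1).$$

*Proof.* (a) By (H2), $\gamma_N\to z_1^+$ and $\gamma_N^{-1}\to w_p^{-1}z_p^-\ne z_1^+$. So $\gamma_N$ eventually has infinite order, and $\gamma_N^+\to z_1^+$. The cocycle identity gives
$$P_c(\gamma_N)=\sum_kc(u_{k,N},y_{k,N})+O(1),$$
where $y_{k,N}\to w_kz_{k+1}^+\ne z_k^-$. Now apply Lemma 2(a).

(b) Pass to a subsequence along which the normalized operators $\tau_\alpha\rho(u_{k,N})/\|\tau_\alpha\rho(u_{k,N})\|$ converge to operators $\pi_{k,\alpha}\ne0$. By Burnside's theorem, $\tau_\alpha(G)$ spans $\operatorname{End}(V_\alpha)$. Hence the polynomial
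$$(g_1,\dots,g_p)\mapsto\operatorname{tr}\big(\pi_{1,\alpha}\tau_\alpha(g_1)\cdots\pi_{p,\alpha}\tau_\alpha(g_p)\big)$$
is not identically zero on $G^p$.

By (Z), there is an admissible tuple whose image makes all these polynomials, for $\alpha\in\Delta$, nonzero. Since $|\operatorname{tr}A|/\dim V_\alpha\le r(A)\le\|A\|$, we get
$$r(\tau_\alpha\rho(\gamma_N))\asymp\prod_k\|\tau_\alpha\rho(u_{k,N})\|.$$
The claim follows from (L1), because the $\omega_\alpha$ form a basis of $\mathfrak a^*$. ∎

*Proof of Theorem B.* Suppose that $\ell_i$ extends. Then $\ell_i=P_c$ for a Hölder cocycle $c$, which we restrict to $\Gamma_0$.

Suppose that for each $j$ there is $a_j\in\Gamma_0$ with $\ell_i(a_j)\ne L_j(a_j)$. Each $a_j$ has infinite order. Avoiding finitely many hyperplanes, choose positive integers $m_1,\dots,m_n$ such that
$$d_j:=\sum_km_k(\ell_i-L_j)(a_k)\neq0\qquad\text{for every }j.$$
Apply Lemma 4 to $\bar\rho$, with $u_{k,N}=a_k^{m_kN}$ and $y_k=a_k^+$. Since $\kappa(g^N)/N\to\lambda(g)$ and the $h_j$ are homomorphisms, we obtain
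$$(\ell_i-L_j)(\gamma_N)=Nd_j+o(N)$$
along a subsequence. For large $N$, the number $\ell_i(\gamma_N)$ then differs from every $L_j(\gamma_N)$, which is impossible.

So $\ell_i=L_j$ on $\Gamma_0$ for some $j$. The Hölder cocycle $c-h_j$ has periods $\varphi_j\circ\lambda\circ\bar\rho$. By Lemma 1 and Theorem A, $\bar\rho$ is $\Theta(\varphi_j)$-Anosov.

Conversely, suppose that the two conditions hold. A homomorphism to $\mathbb R$ is a Hölder cocycle. So Theorem A and Lemma 1 give $f\in\mathcal H$ with $\eta^{\Gamma_0}_\gamma(f)=\ell_i(\gamma)$ for $\gamma\in\Gamma_0$ of infinite order. The subgroup $\Gamma_0$ is normal of finite index, and for such $\gamma$,
$$\eta_\gamma=\sum_{g\in\Gamma_0\backslash\Gamma}\eta^{\Gamma_0}_{g\gamma g^{-1}}.$$
Since $\ell_i$ is a class function on $\Gamma$, we get $\eta_\gamma(f)=[\Gamma:\Gamma_0]\,\ell_i(\gamma)$. Both sides are homogeneous under positive powers, so this holds for every $\gamma\in\Gamma$ of infinite order. Uniqueness is Proposition 3. ∎

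## 6. Proof of Theorem C(1)

We show that, from most points of a long flow line, a bounded portion of the future already determines the direction of the distant future. This estimate replaces a boundary map.

### Linear algebra

Embed $G/P_\Theta$ in $\prod_{\alpha\in\Theta}\mathbb P(V_\alpha)$, with the metric $d=\max_\alpha\sin\angle$. The $\alpha$-component of $U(g)$ is the top left singular direction of $\tau_\alpha\rho(g)$. Put
$$q(g)=\max_{\alpha\in\Theta}e^{-\alpha(\kappa(\rho(g)))},$$
so that $q(g)\to0$ as $g\to\infty$.

**Lemma 5.**

*(a) For $s$ in a fixed finite set, $d(U(gs),U(g))\le Cq(g)$.*

*(b) For each $\delta>0$ there are a constant $C_\delta$ and a finite subset of $\Gamma$ with the following property. If $g,h$ lie outside this subset and $d(U(g^{-1}),U(h))\ge\delta$, then*
$$d(U(gh),U(g))\le C_\delta\,q(g),\qquad q(gh)\le C_\delta\,q(g)q(h).$$

*Proof.* For invertible matrices $A,B$, with $U$ denoting a top left singular direction, we have
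$$\sin\angle(U(AB),U(A))\le\frac{\sigma_2(A)\|B\|}{\|AB\|},\qquad \frac{\sigma_2}{\sigma_1}(AB)\le\frac{\|\Lambda^2A\|\,\|\Lambda^2B\|}{\|AB\|^2}.$$
The first inequality holds because, for a unit vector $v$, the component of $ABv$ orthogonal to $U(A)$ has norm at most $\sigma_2(A)\|B\|$. It gives (a).

For (b), it now suffices to bound $\|gh\|/(\|g\|\|h\|)$ below in each $V_\alpha$, $\alpha\in\Theta$. Suppose that this ratio tends to zero for some $\alpha$, along sequences $g_n,h_n\to\infty$ with $d(U(g_n^{-1}),U(h_n))\ge\delta$. We may assume that $k'_{g_n}\to k'$ and $k_{h_n}\to k$. The ratio then tends to $|v_\alpha^*(k'kv_\alpha)|$.

The limits of $U(g_n^{-1})$ and $U(h_n)$ are distinct, hence transverse. This means that $k'k\in P_\Theta^-P_\Theta$, where $P^-_\Theta$ is the opposite parabolic subgroup. Now $P_\Theta$ preserves $\mathbb Rv_\alpha$, and $P_\Theta^-$ preserves $\ker v_\alpha^*$. So $v_\alpha^*(k'kv_\alpha)\ne0$, a contradiction. ∎

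### Most directions stabilize

Let $Z=\operatorname{supp}\psi$. A *track* of $w\in W$ is a sequence $(x_j)_{j\ge0}$ in $\Gamma$ with $w_j\in x_jZ$. Write
$$g_{ij}=x_i^{-1}x_j,\qquad U_{ij}=U(g_{ij}),\qquad q_{ij}=q(g_{ij}).$$
By properness, the elements $g_{j,j+1}$ lie in a fixed finite set. The coordinate $t$ is bounded on $Z\cup gZ$ for each $g$. Hence $g_{ij}\to\infty$ as $|i-j|\to\infty$, uniformly over all tracks. So the supremum $\varepsilon_n$ of $q_{ij}$, over all tracks and all $|i-j|\ge n$, tends to $0$.

**Lemma 6.** *For each $\delta>0$ there are $n_0$ and $C'_\delta$ such that, for every track and all $N\ge n\ge n_0$,*
$$\#\{0\le i\le N-n:\ d(U_{i,i+n},U_{iN})>2\delta\}\le C'_\delta\,\varepsilon_nN.$$

*Proof.* Choose $n_0$ so large that $C_{\delta/2}\,\varepsilon_{n_0}\le\min(\delta,1)/2$, and that $g_{ij}$ avoids the finite set of Lemma 5(b) for $\delta/2$ whenever $|i-j|\ge n_0$. For $j\le N$, let
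$$I_j=\{0\le i\le j-n:\ d(U_{ij},U_{iN})>\delta\}.$$

Let $i,k\in I_j$ with $|i-k|\ge n_0$. We claim that
$$d(U_{ik},U_{ij})\ge\delta/2\qquad\text{or}\qquad d(U_{ki},U_{kj})\ge\delta/2.$$
If the first inequality fails, then $d(U_{ik},U_{iN})\ge\delta/2$, because $i\in I_j$. Lemma 5(b), applied to $g_{kN}=g_{ki}g_{iN}$, gives $d(U_{kN},U_{ki})\le\delta/2$. Since $k\in I_j$, the second inequality follows.

In the first case, Lemma 5(b) applied to $g_{kj}=g_{ki}g_{ij}$ gives $q_{kj}\le q_{ij}/2$. In the second case, symmetrically, $q_{ij}\le q_{kj}/2$. So each interval $(2^{-m-1}\varepsilon_n,2^{-m}\varepsilon_n]$ contains $q_{ij}$ for at most $n_0$ indices $i\in I_j$. Therefore
$$\sum_{i\in I_j}q_{ij}\le2n_0\varepsilon_n.\tag{7}$$

Now let $i$ be an index counted in the lemma. Let $j^*\le N$ be the first index after $i+n$ with $d(U_{ij^*},U_{iN})\le\delta$. Then $i\in I_j$ for $i+n\le j<j^*$. By Lemma 5(a),
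$$\delta<d(U_{i,i+n},U_{ij^*})\le C\sum_{j<N:\ i\in I_j}q_{ij}.$$
Sum this over all such $i$, exchange the order of summation, and use (7). ∎

### Construction of the extension

By linearity, it suffices to treat $\varphi=\omega_\alpha$ with $\alpha\in\Theta$. Put $D_{ij}=\log\|\tau_\alpha\rho(g_{ij})\|$, so that $|D_{ij}|\le C|i-j|$.

The differences $D_{i-1,j}-D_{ij}$ are uniformly bounded. The normalized operator of $g_{ij}$ is within $q_{ij}$ of a rank one operator whose image is the $\alpha$-component of $U_{ij}$. For a unit vector $u$ in that line, it follows that
$$D_{i-1,j}-D_{ij}=\log\|g_{i-1,i}\,u\|+O(q_{ij}).$$
The first term on the right is uniformly Lipschitz in $[u]$. Lemma 6 therefore gives
$$\sum_{i=1}^{N-n}\big|(D_{i-1,N}-D_{iN})-(D_{i-1,i+n}-D_{i,i+n})\big|\le(C\delta+C''_\delta\varepsilon_n)N.$$

Put $A_n=\sum_{i=0}^{N-1}D_{i,i+n}$, and note that the first differences telescope. Given $\varepsilon>0$, choose first $\delta$ and then $n_1$ so that
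$$|D_{0N}-(A_{n+1}-A_n)|\le\varepsilon N+O(n^2)\qquad(N\ge n\ge n_1).$$
For an integer $T$ with $n_1<T\le N$, sum over $n_1\le n<T$. Since $|D_{0N}|\le CN$ and $|A_{n_1}|\le Cn_1N$, we get
$$|D_{0N}-A_T/T|\le(\varepsilon+2Cn_1/T)N+O(T^2).$$

Define a continuous invariant function on $W$ by
$$F_T(w)=\frac1T\sum_{g,h}\psi_g(w)\,\psi_h(w_T)\,\log\|\tau_\alpha\rho(g^{-1}h)\|.$$
By properness, $TF_T(w_s)=D_{i,i+T}+O(1)$ for $s\in[i,i+1]$, with a constant independent of $T$. Hence there are numbers $\beta_T\to0$ such that, for every $w$, every track of $w$ and every $N\ge T$,
$$\Big|D_{0N}-\int_0^NF_T(w_s)\,ds\Big|\le\beta_TN+O(T^2).\tag{8}$$

For $\nu\in\mathcal C(\Gamma)$, the functional $F\mapsto\nu(F^\flat)$ is integration against the flow-invariant measure on $\Gamma\backslash W$ induced by $\nu\times dt$. Its total mass is $\nu(1^\flat)$. Compare (8) for $T$ and $T'$, integrate, divide by $N$, and let $N\to\infty$. This gives
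$$|\nu(F_T^\flat)-\nu(F_{T'}^\flat)|\le(\beta_T+\beta_{T'})\,\nu(1^\flat).$$
So the limit $L(\nu)=\lim_T\nu(F_T^\flat)$ exists locally uniformly on $\mathcal C(\Gamma)$. It is continuous, additive and positively homogeneous.

Finally, take $w=(\gamma^-,\gamma^+,0)$. The elements $\gamma^{-\lfloor N/T_\gamma\rfloor}x_N$ lie in a finite set, so $D_{0N}/N\to\ell^\varphi(\gamma)/T_\gamma$. By (1) and (8),
$$|\ell^\varphi(\gamma)-\eta_\gamma(F_T^\flat)|\le\beta_TT_\gamma.$$
Thus $L(\eta_\gamma)=\ell^\varphi(\gamma)$. ∎

## 7. Proof of Theorem C(2)

Suppose that $\rho$ has infinite kernel or non-discrete image. Then there is a sequence $e_k\to z_1\in\partial\Gamma$ in $\Gamma$ with $\rho(e_k)\to1$. Conjugating it gives a second such sequence, converging to a point $z_2\ne z_1$.

By (L2) and the hypothesis on $\varphi$, there is $a\in\Gamma$ with
$$b:=\ell^\varphi(a)+\ell^\varphi(a^{-1})\ne0.$$

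**Claim.** *There is a sequence $v_n\to\infty$ in $\Gamma$ such that $|v_n|=O(n)$, and such that $(a^-|v_n)$ and $\rho(a^nv_n)$ are bounded.*

Choose neighbourhoods $O_1,O_2$ of $z_1,z_2$ in $\Gamma\cup\partial\Gamma$ with disjoint closures. There is $R$ such that every point of $\Gamma\cup\partial\Gamma$ has Gromov product at most $R$ with all points of $O_1$, or with all points of $O_2$. Fix $D$ much larger than $R$ and the hyperbolicity constant.

Let $B$ be a relatively compact open neighbourhood of $1$ in $G$. Let $Q$ be the closure of $\rho(\Gamma)\cap\rho(a)B$. For $x\in Q$, there is $t\in\Gamma$ with $x\rho(t)\in B$. For large $k$, the element $s=e_kt$ lies in $O_1$, has length at least $D$, and still satisfies $x\rho(s)\in B$. The same argument applies to $O_2$.

By compactness of $Q$, there are therefore finite sets $S_i\subset O_i\cap\Gamma$, consisting of elements of length at least $D$, with the following property. For every $x\in Q$ and each $i\in\{1,2\}$, some $s\in S_i$ satisfies $x\rho(s)\in B$.

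Put $v_0=1$. If $\rho(a^nv_n)\in B$, then $\rho(a^{n+1}v_n)\in Q$. So we can choose $s_n\in S_1\cup S_2$ such that $v_{n+1}=v_ns_n$ satisfies $\rho(a^{n+1}v_{n+1})\in B$. Using the freedom to choose $i$, we can also arrange that
$$(a^-|s_0)\le R,\qquad (s_{n-1}^{-1}|s_n)\le R\quad(n\ge1).$$
The local-to-global principle for broken geodesics [GH] gives $|v_n|\to\infty$ and $(s_0|v_n)\ge|s_0|-R-O(1)$ for $n\ge1$. Here the implied constant depends only on the hyperbolicity constant. Since $D$ is large, it follows that $(a^-|v_n)\le R+O(1)$. This proves the claim.

Pass to a subsequence with $v_n^{\pm1}\to z^\pm$. Then $z^+\ne a^-$. We apply Lemma 4 to the two sequences $a^n$ and $v_n$, with two different admissible pairs.

First, choose $w$ with $wa^+\ne z^-$. The pair $(1,w)$ is admissible, and $\gamma_n=a^nv_nw$ has bounded image. So
$$\ell^\varphi(\gamma_n)=O(1).$$
Second, take the pair given by Lemma 4(b), and put $\gamma_n'=a^nw_1v_nw_2$. Since $\kappa(\rho(v_n))=\kappa(\rho(a^{-n}))+O(1)$, we have along a subsequence
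$$\ell^\varphi(\gamma_n')=nb+o(n).$$

By Lemmas 1 and 4(a), every $f\in\mathcal H$ satisfies
$$\eta_{\gamma_n}(f)-\eta_{\gamma'_n}(f)=O(1),\qquad \eta_{\gamma_n}(f)=O(n).$$
So, along a further subsequence, the positive measures $\eta_{\gamma_n}/n$ and $\eta_{\gamma_n'}/n$ converge to the same current $\nu\in\mathcal C(\Gamma)$. A continuous homogeneous extension of $\ell^\varphi$ would take both values $0$ and $b$ at $\nu$. This is a contradiction. ∎
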